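# Edgeworth Expansions and Second Order Correctness of the Bootstrap after Upper Confidence Bound Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $K$ populations sampled $T$ times in all by the upper confidence bound (UCB) algorithm, with exploration level $\gamma$, usually of order $\sqrt{\log T}$. The $t$-statistic of a linear combination of the means is asymptotically normal, but the convergence is very slow. We obtain its Edgeworth expansion in powers of $1/\gamma$, uniformly over sub-Gaussian rewards and over small gaps between the means, without Cramér's condition. The expansion holds to every order for the horizon-tuned algorithm and to two correction terms for UCB1. It shows that two-sided Wald intervals undercover by an explicit amount of order $\gamma^{-2}$. We then prove that the bootstrap which reruns the algorithm on perturbed rewards is second order correct (S.O.C.), with error $O_p(\gamma^{-2})$, and that no estimator of the sampling distribution has a better uniform rate. With a slightly smoothed pivot and matched third moments, the bootstrap is S.O.C. uniformly over all bounded gaps.

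**Keywords:** Adaptive experiment, UCB algorithm, Edgeworth expansion, Bootstrap, S.O.C., Studentization, First passage time.

## 1. Introduction

Consider a bandit experiment with $K\ge2$ arms, in which the $i$th pull of arm $a$ gives the reward
$$X_{a,i}=\mu_a+\sigma_ae_{a,i},\qquad a=1,\dots,K,\quad i\ge1.\tag{1.1}$$
The errors are independent, have mean 0 and variance 1, and are identically distributed within each arm. Let $\bar X_a(k)$ be the average of the first $k$ rewards of arm $a$, and let $N_a(t)$ be the number of its pulls among the first $t$. The UCB algorithm pulls each arm once. After $t\ge K$ pulls, it chooses an arm maximizing the index
$$\bar X_a(N_a(t))+\gamma_t/\sqrt{N_a(t)},\tag{1.2}$$
with ties broken by any rule based on the past. The choice $\gamma_t=\sqrt{2\log t}$ is the UCB1 rule of Auer, Cesa-Bianchi and Fischer (2002).

At the horizon $T$, write $\gamma=\gamma_T$, $N_a=N_a(T)$ and $\hat\mu_a=\bar X_a(N_a)$, and let $\hat\sigma_a^2$ be the sample variance with divisor $N_a$. Inference on $\mathbf c'\boldsymbol\mu$, for instance an arm mean or a treatment effect, rests on the pivot
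$$H=\mathbf c'(\hat{\boldsymbol\mu}-\boldsymbol\mu)/\hat s,\qquad \hat s^2=\sum_ac_a^2\hat\sigma_a^2/N_a,\tag{1.3}$$
where $\mathbf c\ne0$, and $H=0$ if $\hat s=0$.

Lai and Wei (1982) showed that asymptotic normality survives adaptive sampling when the design is asymptotically deterministic. Kalvit and Zeevi (2021) and Khamaru and Zhang (2024) proved this stability for UCB. Fan and Glynn (2022) and Chen and Lu (2025) described the fluctuations of the sample sizes. Han, Khamaru and Zhang (2024) obtained quantitative central limit theorems for normal rewards, allowing $K$ to grow. Halder et al. (2026) gave a Berry–Esseen bound for a regularized mirror descent algorithm.

The closest work is that of Wang, Chen and Lu (2026). For fixed means and a class of index rules, they found the leading term of the expectation of the standardized arm mean, which for UCB is of order $1/\gamma$. For tied optimal arms with normal rewards, they also showed that the level of a one-sided test is distorted at this order and that the effect cancels in two-sided tests, and they suggested a bias correction. Three questions remain. What is the error of the two-sided interval? What happens when the means are close but unequal, the rewards are not normal and the variances are estimated? Can resampling remove the error uniformly?

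Sequential analysis does not supply the answers. The expansions of Woodroofe (1989) and Woodroofe and Coad (1997) for adaptive designs are *very weak*, that is, they hold after averaging over the parameter. Those of Woodroofe and Keener (1987) and Lai and Wang (1994) concern a random walk stopped at a given boundary. Rerunning an adaptive design on simulated responses was proposed by Rosenberger and Hu (1999), and related methods for bandits are due to Cho, Bibaut and Kallus (2025) and Praharaj et al. (2026). We know of no second order theory for such methods under UCB.

Here the three questions are answered for fixed $K$. Broadly, $\gamma^2$ takes the place that the sample size has in the classical theory. The normal approximation has error of order $\gamma^{-1}$, the bootstrap has error of order $\gamma^{-2}$, and the latter rate is optimal.

The proof first finds a nearly exact density for the final state of a Brownian version of the experiment. It uses two known devices: the description of index rules by running minima [cf. Mandelbaum (1987)] and a change of drift at a square-root boundary [cf. Siegmund (1985)]. The density is then transferred to the actual experiment. A direct coupling argument loses a square root at this step, because a small change in an index can change the allocation substantially. A conditional estimate on passage times avoids this loss.

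Section 2 describes the bootstrap and Section 3 lists the assumptions. Section 4 contains the expansion and the bootstrap rates, and Section 5 treats arms with fixed gaps. Proofs are in Section 6, and Section 7 concludes.

## 2. Description of the Replay Bootstrap

Given the data, draw independent variables $G^*_{a,i}$ with mean 0 and variance 1, identically distributed within each arm. Their laws may depend on the data. Put
$$X^*_{a,i}=\hat\mu_a+\hat\sigma_aG^*_{a,i}.$$
Run the algorithm (1.2) for $T$ rounds on these rewards, and compute
$$H^*=\mathbf c'(\hat{\boldsymbol\mu}^*-\hat{\boldsymbol\mu})/\hat s^*$$
from the new run, with its own sample sizes and variances. We write $\mathbf P_*$ for probability given the data.

Let $\hat t_\alpha$ and $\hat t^{\,s}_\alpha$ be the $\alpha$-quantiles of $H^*$ and $|H^*|$ under $\mathbf P_*$. The one-sided and symmetric intervals for $\mathbf c'\boldsymbol\mu$ are
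$$[\mathbf c'\hat{\boldsymbol\mu}-\hat s\,\hat t_{1-\alpha},\ \infty)\qquad\text{and}\qquad\mathbf c'\hat{\boldsymbol\mu}\pm\hat s\,\hat t^{\,s}_{1-\alpha}.\tag{2.1}$$

## 3. Assumptions

Let $\lambda_0>\max_a\mu_a$ and the noiseless sample sizes $n_a$ [cf. Han, Khamaru and Zhang (2024)] be determined by
$$n_a=\gamma^2/(\lambda_0-\mu_a)^2,\qquad\sum_an_a=T.$$
Define
$$\pi_a=\sqrt{n_a/T},\qquad w_a=\frac{\pi_a^3}{\sum_b\pi_b^3},\qquad\theta_a=\frac{c_a\sigma_an_a^{-1/2}}{(\sum_bc_b^2\sigma_b^2/n_b)^{1/2}},$$
$$\beta=\sum_a\theta_a\sigma_a\{\theta_a^2-2(1-w_a)\}-\frac{(\sum_a\theta_a^2\pi_a)(\sum_a\theta_a\sigma_a\pi_a^2)}{\sum_a\pi_a^3},$$
$$v_a=(1-w_a)^2(1+3w_a)+3w_a^2\sum_{b\ne a}w_b\pi_b/\pi_a .$$
Let $\ell=\log\gamma$, let $\mathbf 1_a$ be the $a$th unit vector, and let $\Phi$ and $\phi$ be the standard normal distribution function and density. Call $X$ *$\nu$-sub-Gaussian* if $\mathbf Ee^{t(X-\mathbf EX)}\le e^{\nu^2t^2/2}$ for all real $t$. Below, $\sigma_0,\nu,D,\rho,\nu_*$ are fixed positive constants.

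**(A.1)** The rewards are $\nu$-sub-Gaussian, $\min_a\sigma_a\ge\sigma_0$, and $\max_{a,b}|\mu_a-\mu_b|\le D$.

**(A.2)** One of the following holds:

- (i) $\gamma_t=\gamma$ for all $t$, where $\log\log T\le\gamma\le\log T$;
- (ii) $\gamma_t=\sqrt{\rho\log t}$, where $\rho>3\nu^2$.

**(A.3)** Outside an event of probability $O(\gamma^{-3})$, the $X^*_{a,i}$ are $\nu_*$-sub-Gaussian under $\mathbf P_*$. In case (A.2)(ii), $\rho>3\nu_*^2$.

The means and the reward laws may change with $T$, and lattice rewards are allowed. Assumption (A.2)(i) includes $\gamma=\sqrt{2\log T}$. Assumption (A.2)(ii) includes UCB1 with rewards in $[0,1]$, where $\nu=1/2$ and $\rho=2$.

**Example 3.1.** By Lemmas 6.1 and 6.2, the first three sample moments of each arm are within $o(1)$ of the true ones, outside an event of probability $O(\gamma^{-3})$. Hence (A.3) holds in each of the following cases.

- (a) $G^*_{a,i}$ is standard normal or a random sign. Since $\sigma_a\le\nu$, any $\nu_*$ slightly above $\nu$ will do.
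- (b) The rewards of each arm lie in an interval of length $2\nu$, and $X^*_{a,i}$ is drawn from the observed rewards of arm $a$. Hoeffding's lemma gives $\nu_*=\nu$.
- (c) (A.2)(i) holds, and $G^*_{a,i}$ has the two-point law whose third moment is the sample skewness of arm $a$. This law has bounded support.

Set $\iota=0$ under (A.2)(i) and $\iota=1$ under (A.2)(ii). The remainders involve
$$r_T=\ell^{3/2}\,\frac{\log n_*}{\sqrt{n_*}}+\iota\,\ell^{5/2}\gamma^{-3},\qquad n_*=\min\{n_a:c_a\ne0\}.$$
Let $\Delta$ be the largest gap $\max_b\mu_b-\mu_a$ among the arms with $c_a\ne0$. Then $n_*^{-1/2}\le\Delta/\gamma+\sqrt{K/T}$. So $r_T=O(\ell^{5/2}/\gamma)$ always, and $r_T=o(1/\gamma)$ if $\Delta\ell^{5/2}\to0$. If $\Delta\le\gamma^{-m}$, the first term of $r_T$ is $O(\gamma^{-m})$. The gaps of arms with $c_a=0$ play no part.

## 4. Main Results

All bounds hold for large $T$, uniformly over $\mathbf c$ and over the reward laws satisfying (A.1).

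### 4.1. Rate of Normal Approximation

**Theorem 4.1.** *Suppose (A.1) and (A.2) hold. Let $m\ge1$ be an integer, with $m\le3$ under (A.2)(ii).*

*(a) There are polynomials $q_j$, even for odd $j$ and odd for even $j$, whose coefficients are bounded Lipschitz functions of $(\boldsymbol\pi,\boldsymbol\theta,\boldsymbol\sigma)$, such that*
$$\sup_x\Big|\mathbf P(H\le x)-\Phi(x)-\sum_{j=1}^{m-1}\gamma^{-j}q_j(x)\phi(x)\Big|\le C(\gamma^{-m}+r_T).$$

*(b) We have $q_1(x)=-\beta$. For a single arm, $\mathbf c=\mathbf 1_a$,*
$$q_1(x)=\sigma_a(1-w_a),\qquad q_2(x)=-\sigma_a^2v_a\,x .$$

**Remark 4.1.** The Kolmogorov distance from normality is $O(\ell^{5/2}/\gamma)$ for every configuration of means. For a single arm with $r_T=o(1/\gamma)$, it equals $\{\sigma_a(1-w_a)\phi(0)+o(1)\}/\gamma$. Thus for UCB1 the worst case rate is $(\log T)^{-1/2}$, up to a power of $\log\log T$.

**Remark 4.2.** With $z=\Phi^{-1}(1-\alpha/2)$, the two-sided Wald interval for $\mu_a$ has coverage
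$$1-\alpha-2\sigma_a^2v_a\,z\phi(z)\,\gamma^{-2}+O(\gamma^{-3}+r_T).$$
Since $v_a\ge(1-w_a)^2$, the term of order $\gamma^{-2}$ is always a loss of coverage.

**Remark 4.3.** Differentiation gives $1-w_a=-\gamma\,\partial n_a^{-1/2}/\partial\mu_a$ and $2v_a=\gamma^2\partial^2n_a^{-1}/\partial\mu_a^2$. Such derivatives of the limiting design are familiar from very weak expansions, but Theorem 4.1 needs no averaging over $\boldsymbol\mu$. For fixed means, $w_a$ tends to 0 for a suboptimal arm, and otherwise to the reciprocal of the number of optimal arms. The shift $-\sigma_a(1-w_a)/\gamma$ then agrees with the bias found by Wang, Chen and Lu (2026).

#### 4.1.1. Examples

**Example 4.1.** If all means are equal, then $w_a=1/K$ and $v_a=(K-1)(K+2)/K^2$. Take $K=2$, $\sigma_a=1$, $\gamma^2=2\log T$ and $T=10^6$. The expansion with two correction terms gives 6.6% for the level of a nominal 5% lower-tailed test, and 5.8% for the two-sided test.

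**Example 4.2.** Let $K=2$ and $\mu_1-\mu_2=t\gamma/\sqrt T$. Then $\pi_2^{-1}-\pi_1^{-1}=t$, and $w_1$ takes every value in $[1/2,1)$ as $t$ ranges over $[0,\infty)$. So a correction which only classifies the arms as tied or separated cannot be uniformly S.O.C.

### 4.2. Rate of Bootstrap Approximation

**Theorem 4.2.** *Suppose (A.1)–(A.3) hold. Then*

*(a)* $\ \sup_x|\mathbf P_*(H^*\le x)-\mathbf P(H\le x)|=O_p(\gamma^{-2}+r_T)$;

*(b)* $\ \sup_x|\mathbf P_*(|H^*|\le x)-\mathbf P(|H|\le x)|=O_p(\gamma^{-3}+r_T)$;

*(c) the intervals in (2.1) have coverage errors $O(\sqrt\ell\,\gamma^{-2}+r_T)$ and $O(\sqrt\ell\,\gamma^{-3}+r_T)$ respectively.*

**Theorem 4.3.** *Suppose (A.2) holds, $\mathbf c=\mathbf 1_1$, and the rewards are normal with known variance $\sigma_0^2\le\nu^2$. There is $c_0>0$ such that, for large $T$ and every statistic $\hat F$,*
$$\max_{\boldsymbol\mu\in\{\mathbf 0,\ T^{-1/2}\mathbf 1_1\}}\mathbf P_{\boldsymbol\mu}\big(|\hat F-\mathbf P_{\boldsymbol\mu}(H\le0)|\ge c_0\gamma^{-2}\big)\ge c_0 .$$

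**Remark 4.4.** The algorithm has to be rerun. Consider the ordinary bootstrap-$t$ for arm $a$, which keeps $N_a$ fixed. By the Berry–Esseen bound of Bentkus and Götze (1996), its distribution function is within $O_p(n_a^{-1/2})$ of $\Phi$. For small gaps it therefore misses the whole term $\gamma^{-1}q_1\phi$.

## 5. Extension to Arms with Fixed Gaps

An arm with a fixed positive gap is pulled only about $\gamma^2$ times. The skewness and discreteness of its rewards then matter as much as the adaptive sampling does, and Theorem 4.2 gives no improvement for contrasts involving it.

We make two changes. First, we match third moments, as Liu (1988) and Mammen (1993) do for the wild bootstrap.

**(A.4)** The third moment of $G^*_{a,i}$ under $\mathbf P_*$ is the sample skewness of arm $a$.

This holds in Example 3.1(b) and (c). Second, as Lahiri (1993) does for lattice data, we add a little noise to the pivot. With $G$ standard normal and independent of everything else, let
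$$\tilde H=H+G/\ell,\qquad\tilde H^*=H^*+G/\ell .$$
This moves the confidence limits by $o_p(\hat s)$. Put $\Gamma=\sum_a\theta_a^3n_a^{-1/2}\,\mathbf Ee_{a,1}^3$.

**Theorem 5.1.** *Suppose (A.1) and (A.2) hold.*

*(a) Uniformly in $x$,*
$$\mathbf P(\tilde H\le x)=\Big[1-\Big(\frac\beta\gamma-\frac\Gamma2\Big)\frac d{dx}+\frac\Gamma3\frac{d^3}{dx^3}\Big]\Phi\Big(\frac x{\sqrt{1+\ell^{-2}}}\Big)+O(\gamma^{-2}\ell^C).$$

*(b) If (A.3) and (A.4) also hold, then outside an event of probability $O(\gamma^{-3})$,*
$$\sup_x|\mathbf P_*(\tilde H^*\le x)-\mathbf P(\tilde H\le x)|\le C\gamma^{-2}\ell^C .$$
*The intervals obtained by comparing $\tilde H$ with the quantiles of $\tilde H^*$ have coverage error of the same order.*

**Remark 5.1.** The only restriction on the gaps is that they are bounded. In particular, the theorem covers UCB1 with Bernoulli rewards, uniformly over success probabilities in a compact subset of $(0,1)$.

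## 6. Proofs

The letter $C$ denotes constants depending only on $K$, $m$ and the constants in the assumptions, and $T$ is large. Under (A.2)(ii) we take $m=3$. Write $\varepsilon=1/\gamma$, and label the arms so that $\mu_1$ is largest. Then $n_1\ge T/K$ and $n_a\ge\gamma^2/C$. Put
$$\eta_a=n_a^{-1/2}\log n_a+\iota\ell\varepsilon^3+\varepsilon^{m+1},$$
and note that $\eta_a\le C\ell\varepsilon$.

For $\mathbf u\in\mathbb R^K$ near zero, let $\lambda>\mu_1$ and $s_1,\dots,s_K$ solve
$$s_a=\gamma^2(1+u_a)^2/(\lambda-\mu_a)^2,\qquad\sum_as_a=T.\tag{6.1}$$
Define $V_a(\mathbf u)=\sqrt{n_a/s_a}$, and let $\omega_a(\mathbf u)$ be proportional to $s_a/(\lambda-\mu_a)$ with $\sum_a\omega_a=1$. Writing $\lambda=\lambda_0+\zeta\gamma/\sqrt T$, we have
$$V_a=\frac{1+\zeta\pi_a}{1+u_a},\qquad\sum_a\pi_a^2V_a^{-2}=1,\qquad\omega_a\propto\frac{\pi_a^3(1+u_a)^2}{(1+\zeta\pi_a)^3}.$$
Since $\sum_a\pi_a^3\ge K^{-1/2}$, the implicit function theorem shows that $\zeta,V_a,\omega_a$ are smooth in $(\mathbf u,\boldsymbol\pi)$. Their derivatives are bounded, even as some $\pi_a\to0$. Also $\omega_a(0)=w_a$, $\omega_a\le C\pi_a^3$, and $\partial\zeta/\partial u_a(0)=w_a/\pi_a$. For $u_b=\varepsilon\sigma_bz_b$, $1\le b\le K$, this gives
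$$V_a=1+\varepsilon k_a(\mathbf z)+O(\varepsilon^2|\mathbf z|^2),\qquad k_a(\mathbf z)=-\sigma_az_a+\pi_a\frac{\sum_b\pi_b^2\sigma_bz_b}{\sum_b\pi_b^3}.\tag{6.2}$$
Further, $\partial\omega_a/\partial u_a(0)=w_a\{2-5w_a+3w_a\sum_bw_b\pi_b/\pi_a\}$. Hence
$$k_a(\mathbf 1_a)=-\sigma_a(1-w_a),\qquad\beta=2\sum_a\theta_ak_a(\mathbf 1_a)-\sum_a\theta_a^2k_a(\boldsymbol\theta),\qquad v_a=1-w_a+\frac{\partial\omega_a}{\partial u_a}(0).\tag{6.3}$$

Fix $\vartheta\in(0,1)$, with $\vartheta^3\rho>3\nu^2$ in case (ii). Let $A\ge4$ be a constant depending only on $K$ and $\vartheta$, chosen in Lemma 6.2. Put $t_0=\lfloor\min_an_a/A\rfloor-1$ and $S_a(k)=\sum_{i\le k}e_{a,i}$. Five lemmas precede the proofs of the theorems.

**Lemma 6.1.** *The rewards can be constructed together with independent standard Brownian motions $W_a$ so that the following hold. Here $U_a(s)=W_a(s)/\sqrt s$ and $R=C_1\sqrt\ell$, with $C_1$ large.*

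*(a) With probability $1-O(\varepsilon^{m+1})$, for all $s,s'\in[n_a/A,An_a]$,*
$$|U_a(s)|\le R,\qquad|U_a(s)-U_a(s')|\le C\sqrt{\ell|s-s'|/n_a}+\varepsilon^{m+1}.\tag{6.4}$$

*(b) With probability $1-O(\varepsilon^m)$, for all $a$, $k\le An_a$, $|s-k|\le1$ and $j=1,2,3$,*
$$|S_a(k)-W_a(s)|\le C\log n_a,\qquad\Big|\sum_{i\le k}(e_{a,i}^j-\mathbf Ee_{a,i}^j)\Big|\le C\sqrt{\ell n_a},\tag{6.5}$$
*and*
$$\sigma_a|S_a(k)|\le\vartheta\gamma_t\sqrt k\quad\text{whenever }k\le t\text{ and }t_0\le t\le T.\tag{6.6}$$

*Proof.* The probability that a Brownian motion on $[0,1]$ has an increment larger than $y\sqrt d$ over some interval of length at most $d$ is at most $Cd^{-1}e^{-y^2/3}$ [Csörgő and Révész (1981), Lemma 1.1.1]. Sum over dyadic $d$ with $y=C\sqrt{\ell+\log(1/d)}$, and rescale. Treating $d\ge\varepsilon^{2m+4}$ and $d<\varepsilon^{2m+4}$ separately gives (a).

We use the following theorem of Sakhanenko (1984). If $e_1,\dots,e_n$ are IID and standardized, and $t\,\mathbf E|e_1|^3e^{t|e_1|}\le1$, there is a coupling with
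$$\mathbf E\exp\{ct\max_{k\le n}|S(k)-W(k)|\}\le1+t\sqrt n,$$
where $c>0$ is absolute. By (A.1), $t$ may be taken constant. Since $n_a\ge\gamma^2/C$, this and the normal tail bound on unit intervals give the first part of (6.5). For the second part, truncate at $|e_{a,i}|\le C\sqrt{\log n_a}$ and apply Bernstein's maximal inequality.

For (6.6) it suffices to take $t=\max(k,t_0)$. By the sub-Gaussian maximal inequality, the bound fails on the block $\vartheta^{-i}\le k<\vartheta^{-i-1}$ with probability at most $2\exp(-\vartheta^3\gamma_{t}^2/2\nu^2)$, where now $t=\max(\vartheta^{-i},t_0)$. In case (i), the sum over blocks is at most $C(\log T)e^{-\gamma^2/C}=O(\varepsilon^m)$. In case (ii), it is $O(t_0^{-3/2})=O(\varepsilon^3)$. ∎

Let $E_a$ be the event (6.4), let $E=\bigcap_aE_a$, and let $\Omega$ be the event that (6.4)–(6.6) all hold. Define
$$I_a(k)=\bar X_a(k)+\frac\gamma{\sqrt k},\qquad J_a(s)=\mu_a+\frac{\gamma+\sigma_aU_a(s)}{\sqrt s},\qquad M_a(s)=\min_{2n_a/3\le r\le s}J_a(r).$$
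On $\Omega$ we have $|I_a(k)-J_a(s)|\le Cn_a^{-1}\log n_a$ for $|s-k|\le1$ in the range of (6.4). On $E_a$, for $s\le s'$ in that range and $d=(s'-s)/n_a$,
$$\sqrt{n_a}\{J_a(s')-J_a(s)\}\le-\gamma d/C+C\sqrt{\ell d}+C\varepsilon^{m+1}\le C'\ell\varepsilon-\gamma d/C'.\tag{6.7}$$

**Lemma 6.2.** *On $\Omega$ there is a number $\Lambda$ such that, for every $a$,*

*(a)* $|N_a/n_a-1|\le C\varepsilon\sqrt\ell$;

*(b)* $|M_a(N_a)-\Lambda|\le\delta_a:=C_2\eta_a/\sqrt{n_a}$;

*(c)* $|I_a(N_a)-\Lambda|\le C\ell\varepsilon/\sqrt{n_a}$.

*Proof.* Let $L(t)$ be the largest of the indices (1.2). Let $\Lambda=L(t^*)$ be its minimum over $t_0\le t<T$, and put $N_a'=N_a(t^*)$. An arm is pulled only when its index is largest, so
$$I_a(k)\ge\Lambda\quad(t_0\le k<N_a),\qquad I_a(N'_a)\le\Lambda+(\gamma-\gamma_{t^*})/\sqrt{N'_a}.\tag{6.8}$$

By (6.6), $L(t)\ge\mu_1+(1-\vartheta)\gamma_t/\sqrt t$. Applying (6.8) to an arm with $N_a\ge T/K$ gives $\Lambda\le\mu_1+C\gamma/\sqrt T$. These two bounds give first $t^*\ge\sqrt T$, so that $\gamma_{t^*}\ge\gamma/\sqrt2$, and then $t^*\ge T/C$. Hence $\gamma-\gamma_{t^*}\le C\varepsilon$, and $\Lambda-\mu_a$ is within a constant factor of $\lambda_0-\mu_a$ for every $a$.

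Now (6.6) and (6.8) give $n_a/A\le N_a'\le N_a\le An_a$ for some $A$ depending only on $K$ and $\vartheta$. This fixes $A$. Using (6.5) in place of (6.6), we see that both $N'_a$ and $N_a$ equal
$$\{1+O(\varepsilon\sqrt\ell)\}\,\gamma^2/(\Lambda-\mu_a)^2 .$$
The $N_a$ sum to $T$. Each term $\gamma^2/(\lambda-\mu_a)^2$ decreases in $\lambda$, and the first is at least $T/K$ at $\lambda_0$. So $|\Lambda-\lambda_0|\le C\sqrt{\ell/T}$. This proves (a), and the same bound for $N_a'$.

By (6.8), $\sqrt{n_a}\{J_a(N_a)-J_a(N'_a)\}\ge-C\ell\varepsilon$. So (6.7) gives $N_a-N'_a\le C\ell\varepsilon^2n_a$. Summing, $T-t^*\le C\ell\varepsilon^2T$, and therefore $\gamma-\gamma_{t^*}\le C\iota\ell\varepsilon^3$. Now (6.8) gives (b), and (6.7) with (6.8) gives (c). ∎

The next lemma concerns one arm, and we drop its subscript. Call a level $\lambda$ *admissible* if $|\lambda-\lambda_0|\le C_3\sqrt{\ell/T}$, with $C_3$ large. Put
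$$g=\gamma/\sigma,\qquad\tau=\tau(\lambda)=\inf\{s\ge2n/3:J(s)\le\lambda\},\qquad Y(r)=\sqrt r\,\{J(r)-\lambda\}/\sigma .$$
On $E_a$ we have $\tau=\{1+O(\varepsilon R)\}\gamma^2/(\lambda-\mu)^2$, and $Y>0$ on $[n/3,\tau)$.

For $d\le1/4$, call the arm *$(y,d)$-sensitive* at $\lambda$ if either of the following holds:

- $Y(r)\le y$ for some $r\in[\tau/2,(1-d)\tau]$;
- $Y(r)\ge-y$ for all $r\in[\tau,(1+d)\tau]$.

For $d>1/4$, no arm is called sensitive. Let $p$ be the probability density on $[-2R,2R]$ proportional to $\phi(\xi)/(1+\xi/g)$, and let
$$\chi(s)=\sqrt s\,\{J(s)-\min_{s/2\le r\le s}J(r)\}/\sigma .$$

**Lemma 6.3.** *(a) $\chi(s)$ is independent of $U(s)$. Its law does not depend on $s$, and $\mathbf P(\chi>x)\le e^{-2gx/3}$. On $E_a$, for $|s/n-1|\le0.1$, we have $\chi(s)\le C\ell\varepsilon$ and*
$$M(s)=\mu+[\gamma+\sigma\{U(s)-\chi(s)\}]/\sqrt s .$$

*(b) For admissible $\lambda$, $\ \mathbf P(E_a,\,U(\tau)\in d\xi)\le p(\xi)\,d\xi$, and*
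$$\mathbf P\big(E_a,\ U(\tau)\in d\xi,\ (y,d)\text{-sensitive}\big)\le C(yd^{-1/2}+\varepsilon^{m+1})\,p(\xi)\,d\xi .$$

*(c) The distribution function of $U(s)-\chi(s)$ is within $O(\varepsilon^{m+1})$ of that of $p$. With $\mathrm{He}_k$ the $k$th Hermite polynomial, $\mathbf E(-\chi)^k=\int\mathrm{He}_k\,p+O(\varepsilon^m)$ for each fixed $k$.*

*Proof.* (a) By time inversion, $B(t)=\sqrt s\,\{W(s)/s-W(r)/r\}$ with $r=s/(1+t)$ is a Brownian motion independent of $W(s)$. Moreover,
$$\chi(s)=\max_{0\le t\le1}\{B(t)-g(\sqrt{1+t}-1)\}\le\sup_{t\ge0}\{B(t)-gt/3\}.$$
The last variable is exponential with rate $2g/3$. On $E_a$, (6.7) bounds $\chi(s)$ and shows that the minimum of $J$ over $[s/2,s]$ is attained within $C\ell\varepsilon^2n$ of $s$. That minimum is therefore $M(s)$.

(b) Write $Y(r)=g+\{W(r)-cr\}/\sqrt r$, where $c=(\lambda-\mu)/\sigma$. Call $s$ an *entrance* if $Y(s)=0$ and $Y>0$ on $[s/2,s)$. Its *mark* is the path $(Y(ts))_{1/2\le t\le1}$. Distinct entrances differ by a factor of more than 2, and the successive entrances after any positive time are stopping times.

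When $c=0$, the law of $Y$ is invariant under rescaling of time. The mean measure of entrances with mark in a set $\mathcal B$ is then $\kappa(\mathcal B)\,ds/s$ for some finite measure $\kappa$. For our $c$, Girsanov's formula at an entrance multiplies this measure by
$$\exp(cg\sqrt s-c^2s/2)=\exp(g^2/2-\xi^2/2),\qquad\xi=c\sqrt s-g=U(s).$$
Also $ds/s=2\,d\xi/(g+\xi)$. So on $|\xi|\le2R$ the mean measure has the product form
$$c'\,\bar\kappa(\mathcal B)\,p(\xi)\,d\xi,\tag{6.9}$$
where $\bar\kappa$ is a probability measure. This range of $\xi$ contains at most one entrance, and on $E_a$ it contains the entrance $\tau$. Hence $\mathbf P(E_a)\le c'\le1$, which proves the first bound.

The function $cr-g\sqrt r$ increases on $r\ge n/3$. So after any stopping time $\ge n/3$, the increments of $\sqrt r\,Y(r)$ are at most those of $W$. By the reflection principle, if this process starts at or below $y\sqrt{2n}$, then it stays at or above $-y\sqrt{2n}$ for a time $dn/2$ with probability at most $Cy/\sqrt d$. Applied at $\tau$, this handles the second alternative in the definition of sensitivity.

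The first alternative says that the mark of $\tau$ lies in a certain set $\mathcal B$. Apply the same estimate at the first time $r\ge n/3$ with $Y(r)\le y$. It shows that this alternative and $E_a$ occur together with probability at most $Cy/\sqrt d$. Thus
$$c'\bar\kappa(\mathcal B)\le Cy/\sqrt d+\mathbf P(E_a^c),$$
and the product form (6.9) gives the required bound on the density.

(c) Let $\xi=c\sqrt s-g$ with $|\xi|\le2R$. On $E_a$, part (a) gives
$$\{U(\tau)\le\xi\}=\{\tau\le s\}=\{M(s)\le\lambda\}=\{U(s)-\chi(s)\le\xi\}.$$
The first claim now follows from (b). For the second, use $\mathbf E\,\mathrm{He}_k(U-\chi)=\mathbf E(-\chi)^k$. Integrate by parts on $[-2R,2R]$, and use Hölder's inequality outside it. ∎

We now define the Brownian experiment. A *flat* of arm $a$ is a maximal nondegenerate interval on which $M_a$ is constant. For fixed $s>2n_a/3$ we have $J_a(s)>M_a(s)$ almost surely, so the flats cover almost every $s$. Also $M_a(s)$ has a density, being $\sigma_aW_a(s)/s$ plus an independent variable. Taking $s$ rational, we see that almost surely no two arms have flats at the same level.

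Thus $\lambda\mapsto\sum_a\tau_a(\lambda)$ is a monotone pure jump function, and each jump comes from one flat. The maps
$$s_b\longmapsto s_b+\sum_{a\ne b}\tau_a(M_b(s_b)),\qquad b=1,\dots,K,\tag{6.10}$$
translate the flats onto the gaps in its range. On $E$, the function is below $T$ at the largest admissible level and above $T+1$ at the smallest.

Let $T^\circ$ be uniform on $(T,T+1)$ and independent of everything else. On $E$, almost surely, exactly one pair $(b,s_b)$ is mapped to $T^\circ$. Call $b$ *active* and the other arms *idle*. Put
$$\Lambda^\circ=M_b(s_b),\qquad N_b^\circ=s_b,\qquad N_a^\circ=\tau_a(\Lambda^\circ)\quad(a\ne b).$$
Then $\sum_aN_a^\circ=T^\circ$, and for every $a$ we have $M_a(N_a^\circ)=\Lambda^\circ$ and $N_a^\circ/n_a=1+O(\varepsilon\sqrt\ell)$. Let $Z_a^\circ=U_a(N_a^\circ)$, and define
$$H^\circ=\frac{\sum_a\theta_a(n_a/N_a^\circ)^{1/2}Z_a^\circ}{(\sum_a\theta_a^2n_a/N_a^\circ)^{1/2}}\quad\text{on }E,\qquad H^\circ=0\quad\text{otherwise}.$$

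On the region $\mathcal R=\{(\mathbf z,\chi):\max_a|z_a|\le R,\ 0\le\chi\le C\ell\varepsilon\}$, put $\boldsymbol\xi=\mathbf z-\chi\mathbf 1_b$ and $u_a=\varepsilon\sigma_a\xi_a$. Define
$$f_b(\mathbf z,\chi)=\omega_b(\mathbf u)\,\phi(z_b)\prod_{a\ne b}p_a(z_a),\qquad h_b(\mathbf z,\chi)=\frac{\sum_a\theta_aV_a(\mathbf u)z_a}{(\sum_a\theta_a^2V_a(\mathbf u)^2)^{1/2}}.$$
Finally, let $y_a=2(\delta_a+\delta_b)\sqrt{2n_a}/\sigma_a$. Call the outcome *$j$-regular* if no idle arm $a$ is $(y_a,4^jy_a^2)$-sensitive at $\Lambda^\circ$.

**Lemma 6.4.** *(a) Uniformly in $x$,*
$$\mathbf P(H^\circ\le x)=\sum_b\int_{\mathcal R}1\{h_b\le x\}\,f_b\,d\mathbf z\,\mathbf P(\chi_b\in d\chi)+O(\varepsilon^m).$$

*(b) For all $x$, $t>0$ and $j\ge0$,*
$$\mathbf P(E,\ b\text{ active},\ |H^\circ-x|\le t)\le C\pi_b^3\,t,$$
$$\mathbf P(E,\ b\text{ active},\ \text{not }j\text{-regular},\ |H^\circ-x|\le t)\le C2^{-j}\pi_b^3\min(t,1).$$

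*Proof.* The maps (6.10) preserve Lebesgue measure. So a probability on $E\cap\{b\text{ active}\}$ is an integral over $s_b$, restricted to those $s_b$ whose image lies in $(T,T+1)$.

Fix $s_b$. By Lemma 6.3(a), $z_b=U_b(s_b)$ and $\chi=\chi_b(s_b)$ are independent, and on $E_b$ the level is $\lambda=\mu_b+(\gamma+\sigma_b\xi_b)/\sqrt{s_b}$. Given $W_b$, the idle arms are independent. Lemma 6.3(b) bounds the law of $z_a=U_a(\tau_a(\lambda))$ on $E_a$ by $p_a$.

For fixed $(\mathbf z,\chi)$, all the sample sizes are $s_a=\gamma^2(1+u_a)^2/(\lambda-\mu_a)^2$. Since $ds_a/d\lambda=-2s_a/(\lambda-\mu_a)$, the change of variable from $s_b$ to $T^\circ=\sum_as_a$ has Jacobian $\omega_b$. Let $f_b^\circ,h_b^\circ$ denote $f_b,h_b$ with $T^\circ$ in place of $T$ in (6.1). We have shown that on $E$ the law of $(b,\mathbf Z^\circ,\chi,T^\circ)$ is dominated by the measure
$$f^\circ_b\,1_{\mathcal R}\,d\mathbf z\,\mathbf P(\chi_b\in d\chi)\,dT^\circ,\tag{6.11}$$
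and that $H^\circ=h_b^\circ(\mathbf Z^\circ,\chi)$.

If we also require that the outcome is not $j$-regular, Lemma 6.3(b) supplies a further factor $C2^{-j}$. Here we use that a sensitive arm has $\varepsilon^{m+1}\le Cy_a\le C2^{-j}$.

We have $f_b^\circ\le C\pi_b^3\prod_a\phi(z_a)$. For fixed $\chi$, the derivative of $h_b^\circ$ in the direction $\boldsymbol\theta$ is $1+O(\varepsilon R)$ throughout the cube. Integrating first along this direction proves (b).

Next consider the total mass of (6.11). By Lemma 6.3(c) and integration by parts, replacing the law of $\xi_b=z_b-\chi$ by $p_b$ changes it by $O(\varepsilon^{m+1})$. After this replacement, $\boldsymbol\xi$ has the same law for every $b$, and $\sum_b\omega_b=1$. So the mass is at most $1+O(\varepsilon^{m+1})$. The measure it dominates has mass $1-O(\varepsilon^{m+1})$. Hence the two differ by $O(\varepsilon^{m+1})$ in total variation.

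Replacing $T^\circ$ by $T$ changes $\omega_b$ and $h_b$ by $O(R/T)$. By the bound in the preceding paragraph on the derivative of $h_b^\circ$, the integral changes by $O(R/T)$ as well. This proves (a). ∎

**Lemma 6.5.** $\ \sup_x|\mathbf P(H\le x)-\mathbf P(H^\circ\le x)|\le C(\varepsilon^m+r_T)$.

*Proof.* Suppose that $\Omega$ holds, $b$ is active and the outcome is $j$-regular. For an idle arm $a$, the definition of sensitivity gives
$$|M_a(N_a)-\Lambda^\circ|\le2(\delta_a+\delta_b)\ \Longrightarrow\ |N_a-N_a^\circ|\le D_a:=C4^j(\delta_a+\delta_b)^2n_a^2.\tag{6.12}$$
Indeed, with $d=4^jy_a^2$, the inequality $N_a<(1-d)N_a^\circ$ would give the first alternative, and $N_a>(1+d)N_a^\circ$ would give the second. If $d>1/4$, the conclusion already follows from Lemma 6.2(a).

Note that $\eta_a$ and $\delta_a$ are decreasing functions of $n_a$, while $\delta_an_a$ is increasing. Let $\delta=|\Lambda-\Lambda^\circ|$. There are two cases.

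- If $\delta\le\delta_b$, then by Lemma 6.2(b), (6.12) applies to every idle arm.
- If $\delta>\delta_b$, then the arms with $\delta_a\ge\delta$ are idle, and (6.12) applies to them. The remaining arms all have larger $n_a$. For each of these, $M_a(N_a)-M_a(N_a^\circ)$ has the strict sign of $\Lambda-\Lambda^\circ$. So their differences $N_a-N_a^\circ$ all have the same sign.

Since $|\sum_a(N_a-N_a^\circ)|\le1$, in both cases
$$|N_a-N_a^\circ|\le1+\sum_{a'\ne b,\ n_{a'}\le n_a}D_{a'}\quad(a\ne b),\qquad|N_b-N_b^\circ|\le1+\sum_{a'\ne b}D_{a'} .$$

For any arms $a$ and $a'$ we have $\delta_{a'}n_{a'}\le\delta_1n_1\le C\eta_a\sqrt T$. So if $n_{a'}\le n_a$,
$$(\delta_{a'}+\delta_b)n_{a'}/\sqrt{n_a}\le C\eta_a+C\eta_a\sqrt{Tn_a}/n_b\le C\eta_a\pi_b^{-2}.$$
For arbitrary $a'$,
$$(\delta_{a'}+\delta_b)n_{a'}/\sqrt{n_b}\le C\eta_b(\pi_b^{-1}+\pi_b^{-2}).$$
Hence $(|N_a-N_a^\circ|/n_a)^{1/2}\le C2^j\eta_a\pi_b^{-2}$ for every arm.

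Put $Z_a=S_a(N_a)/\sqrt{N_a}$. By (6.4) and (6.5),
$$|Z_a-Z_a^\circ|\le C\sqrt\ell\,2^j\eta_a\pi_b^{-2},\qquad|Z_a|\le C\sqrt\ell,\qquad|\hat\sigma_a-\sigma_a|\le C\sqrt{\ell/n_a}.$$
With $\eta=\max\{\eta_a:c_a\ne0\}$, it follows that
$$|H-H^\circ|\le t_j:=C\sqrt\ell\,2^j\eta\,\pi_b^{-2}.$$

Suppose now that exactly one of $H\le x$ and $H^\circ\le x$ holds, and that $j$ is the least index for which the outcome is $j$-regular. Then $|H^\circ-x|\le t_j$. If $j\ge1$, the outcome is also not $(j-1)$-regular. By Lemma 6.4(b), each pair $(b,j)$ contributes probability at most
$$C2^{-j}\pi_b^3t_j\le C\sqrt\ell\,\eta .$$
Sum over $j\le j_0=\lceil m\log_2\gamma\rceil$. The outcome fails to be $j_0$-regular with probability $O(\varepsilon^m)$, and $\mathbf P(\Omega^c)=O(\varepsilon^m)$. The total is $O(\ell^{3/2}\eta+\varepsilon^m)=O(r_T+\varepsilon^m)$. ∎

### 6.1. Proof of Theorem 4.1

By Lemma 6.5, it remains to expand the integral in Lemma 6.4(a). Write $\chi=\varepsilon X$. By Lemma 6.3(a), $X$ has a uniformly exponential tail.

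Expand $(1+\varepsilon\sigma_az)^{-1}$ as a geometric series. The normalizing constant of $p_a$ then has an expansion in even powers of $\varepsilon$. The integral $\int\mathrm{He}_k(z)z^j\phi(z)\,dz$ vanishes unless $j-k$ is even and nonnegative. So by Lemma 6.3(c), $\mathbf E\chi_b^k$ equals $\varepsilon^k$ times a polynomial in $\varepsilon^2$, up to $O(\varepsilon^m)$.

On $\mathcal R$, the functions $f_b/\prod_a\phi(z_a)$ and $h_b$ are smooth in $(\varepsilon,\mathbf z)$, with derivatives bounded by polynomials in $|\mathbf z|$ and $X$. At $\varepsilon=0$ they equal $w_b$ and $\boldsymbol\theta'\mathbf z$. Following Bhattacharya and Ghosh (1978), change variables to
$$\tilde{\mathbf z}=\mathbf z+(h_b-\boldsymbol\theta'\mathbf z)\,\boldsymbol\theta,$$
so that $h_b=\boldsymbol\theta'\tilde{\mathbf z}$. This map is one-to-one on the cube and moves points by $O(\varepsilon\ell)$.

Taylor's formula in $\varepsilon$ writes the new density as the standard normal density times a polynomial in $(\varepsilon,\tilde{\mathbf z},\varepsilon X)$. The remainder is at most $\varepsilon^me^{-|\tilde{\mathbf z}|^2/4}$ times a polynomial in $|\tilde{\mathbf z}|$ and $X$. If the constants defining $\mathcal R$ are large, extending the integrals to the whole space costs $O(\varepsilon^m)$.

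Integrate out $X$ and the component of $\tilde{\mathbf z}$ orthogonal to $\boldsymbol\theta$, and sum over $b$. We obtain the density
$$\phi(x)\Big\{1+\sum_{j=1}^{m-1}\varepsilon^jP_j(x)\Big\}$$
with an $L^1$ error of $O(\varepsilon^m)$. The coefficients of the polynomials $P_j$ are smooth functions of $(\boldsymbol\pi,\boldsymbol\theta,\boldsymbol\sigma)$ on a compact set.

The substitution $(\varepsilon,\mathbf z,X)\to(-\varepsilon,-\mathbf z,X)$ preserves $\mathbf u$ and $f_b$, and changes the sign of $h_b$. So $P_j$ has the parity of $j$. The total mass is $1+O(\varepsilon^m)$ as $\varepsilon\to0$ with $(\boldsymbol\pi,\boldsymbol\theta,\boldsymbol\sigma)$ fixed, so $\int P_j\phi=0$. Thus $\int_{-\infty}^xP_j\phi=q_j(x)\phi(x)$ for a polynomial $q_j$ of the opposite parity. This proves (a).

For (b), note that $\chi$ and the normalizing constants first enter $f_b/\prod_a\phi(z_a)$ at order $\varepsilon^2$, through terms free of $\mathbf z$. Apart from these terms, the sum of these ratios over $b$ is
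$$\sum_b\omega_b(\mathbf u)\prod_{a\ne b}\frac1{1+u_a}=\frac{1+\sum_b\omega_b(\mathbf u)u_b}{\prod_a(1+u_a)},\qquad u_a=\varepsilon\sigma_az_a.\tag{6.13}$$
Its linear part is $-\sum_a(1-w_a)u_a$. By (6.3), this shifts $\boldsymbol\theta'\mathbf z$ by $\varepsilon\sum_a\theta_ak_a(\mathbf 1_a)$.

Next, (6.2) gives, to first order in $\varepsilon$,
$$h_b=\boldsymbol\theta'\mathbf z+\varepsilon\sum_a\theta_ak_a(\mathbf z)(z_a-\theta_a\boldsymbol\theta'\mathbf z).$$
For standard normal $\mathbf z$, the last sum has conditional mean $\sum_a\theta_ak_a(\mathbf 1_a)-\sum_a\theta_a^2k_a(\boldsymbol\theta)$ given $\boldsymbol\theta'\mathbf z$. The two shifts add up to $\varepsilon\beta$, so $q_1=-\beta$.

If $\mathbf c=\mathbf 1_a$, then $h_b=z_a$ and $\beta=-\sigma_a(1-w_a)$. By (6.3), the coefficient of $u_a^2$ in (6.13) is $v_a$. Integrating out the other coordinates and using $\int P_2\phi=0$, we get $P_2(x)=\sigma_a^2v_a(x^2-1)$. Hence $q_2(x)=-\sigma_a^2v_ax$. ∎

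### 6.2. Proof of Theorem 4.2

Take $m=3$, and work on the intersection of $\Omega$ with the event in (A.3). There the bootstrap rewards satisfy (A.1) and (A.2) with constants $\sigma_0/2$, $\nu_*$ and $D+1$. So Theorem 4.1 applies under $\mathbf P_*$, with parameters $\hat n_a,\hat{\boldsymbol\pi},\hat{\boldsymbol\theta}$ computed from $(\hat{\boldsymbol\mu},\hat{\boldsymbol\sigma})$.

Let
$$\Xi=1+\max_a\sqrt{n_a}\,(|\hat\mu_a-\mu_a|+|\hat\sigma_a-\sigma_a|).$$
On $\Omega$ we have $\Xi\le C\sqrt\ell$. Lemma 6.2(a) and Kolmogorov's maximal inequality give $\Xi=O_p(1)$.

We can write $\hat n_a=n_a(1+\zeta\pi_a-u_a)^{-2}$, where $u_a=\varepsilon\sqrt{n_a}(\hat\mu_a-\mu_a)$ and $\zeta$ is determined by $\sum_a\hat n_a=T$. As for (6.1), $|\zeta|\le C|\mathbf u|$. So $|\hat n_a/n_a-1|\le C\varepsilon\Xi$, and
$$|\hat{\boldsymbol\pi}-\boldsymbol\pi|+|\hat{\boldsymbol\theta}-\boldsymbol\theta|+|\hat{\boldsymbol\sigma}-\boldsymbol\sigma|\le C\varepsilon\Xi.\tag{6.14}$$
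The bootstrap version of $r_T$ is at most $Cr_T$.

The coefficients of $q_1$ and $q_2$ are Lipschitz, so the two distribution functions differ by at most $C(\varepsilon^2\Xi+r_T)$. For $|H|$, the even polynomial $q_1$ cancels, and the bound becomes $C(\varepsilon^3\Xi+r_T)$. This proves (a) and (b).

For (c), let $F$ be the distribution function of $H$, and let $\delta=C(\sqrt\ell\,\varepsilon^2+r_T)$. Outside an event of probability $O(\varepsilon^3)$,
$$F^{-1}(1-\alpha-\delta)\le\hat t_{1-\alpha}\le F^{-1}(1-\alpha+\delta).$$
By Theorem 4.1, the jumps of $F$ are $O(\delta)$. Hence $\mathbf P(H\le\hat t_{1-\alpha})=1-\alpha+O(\delta)$. The same argument applies to $|H|$, with $\delta=C(\sqrt\ell\,\varepsilon^3+r_T)$. ∎

### 6.3. Proof of Theorem 4.3

At $\boldsymbol\mu=\mathbf 0$ we have $w_1=1/K$. At $\boldsymbol\mu=T^{-1/2}\mathbf 1_1$ we have $\pi_a^{-1}-\pi_1^{-1}=\varepsilon$ for $a\ge2$, so $w_1\ge1/K+\varepsilon/C$. In both cases $r_T=o(\varepsilon^2)$. Since $q_2(0)=0$, Theorem 4.1 shows that the two values of $\mathbf P_{\boldsymbol\mu}(H\le0)$ differ by at least $\varepsilon^2/C$.

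The Kullback–Leibler divergence between the two laws of the data is
$$\mathbf E_{\mathbf 0}N_1/(2\sigma_0^2T)\le1/(2\sigma_0^2).$$
By the Bretagnolle–Huber inequality, the two error probabilities of any test sum to at least $\frac12\exp\{-1/(2\sigma_0^2)\}$ [Lattimore and Szepesvári (2020), Lemma 15.1 and Theorem 14.2]. Apply this to the test that chooses the value nearer to $\hat F$. ∎

### 6.4. Proof of Theorem 5.1

Take $m=3$, and write $\mathcal O$ for any term that is $O(\varepsilon^2\ell^C)$. In this proof let
$$(Y_a,Y_a')=n_a^{-1/2}\sum_{i\le N_a}(e_{a,i},\ e_{a,i}^2-1).$$
Let $\mathbf Y=(Y_a)_a$, let $\mathbf S\in\mathbb R^{2K}$ collect all these pairs, and put $X=\boldsymbol\theta'\mathbf Y$. On $\Omega$ we have $|\mathbf S|\le C\sqrt\ell$.

By Lemma 6.2(a) and (c), the $N_a$ solve (6.1) with $u_a=\varepsilon\sigma_aY_a+\mathcal O$. So by (6.2),
$$\sqrt{n_a/N_a}=1+\varepsilon k_a(\mathbf Y)+\mathcal O .$$
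Also $\hat\sigma_a^2/\sigma_a^2=1+n_a^{-1/2}Y_a'+\mathcal O$. Hence $H=X+Q+\mathcal O$ on $\Omega$, where
$$Q=\varepsilon\sum_a\theta_ak_a(\mathbf Y)(2Y_a-\theta_aX)-\tfrac12X\sum_a\theta_a^2n_a^{-1/2}Y_a' .$$

Stop the experiment early if some count exceeds the upper bound in Lemma 6.2(a). This changes nothing on $\Omega$. Let $\mathbf t=(\mathbf t_1,\dots,\mathbf t_K)\in\mathbb C^{2K}$ satisfy $|\mathrm{Re}\,\mathbf t|\le2\ell^2$ and $|\mathrm{Im}\,\mathbf t|\le1/\ell$. Let $\psi_a$ be the logarithm of the characteristic function of $(e_{a,1},e_{a,1}^2-1)$ at $\mathbf t_a/\sqrt{n_a}$, and let $\Sigma_a$ be the covariance matrix of this vector. Optional stopping gives Wald's identity,
$$\mathbf E\Big[e^{i\mathbf t'\mathbf S}\,e^{-\sum_a(N_a-n_a)\psi_a}\Big]=e^{\sum_an_a\psi_a}.$$

The second factor on the left is bounded, because $\mathrm{Re}\,\psi_a\le C/n_a$, $|\psi_a|\le C\ell^4/n_a$ and $N_a-n_a\le C\varepsilon\sqrt\ell\,n_a$. The same identity at $3i\,\mathrm{Im}\,\mathbf t$ shows that $\mathbf E|e^{i\mathbf t'\mathbf S}|^3\le C$. By Hölder's inequality, $\Omega^c$ therefore contributes $O(\varepsilon^2)$.

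On $\Omega$ we have $N_a/n_a-1=-2\varepsilon k_a(\mathbf Y)+\mathcal O$. Expanding the second factor,
$$\Psi(\mathbf t):=\mathbf E[e^{i\mathbf t'\mathbf S};\Omega]=e^{\sum_an_a\psi_a}+\varepsilon\sum_a\mathbf t_a'\Sigma_a\mathbf t_a\,\mathbf E[k_a(\mathbf Y)e^{i\mathbf t'\mathbf S};\Omega]+\mathcal O.\tag{6.15}$$
In particular,
$$\Psi(\mathbf t)=\exp\Big(-\tfrac12\sum_a\mathbf t_a'\Sigma_a\mathbf t_a\Big)+O(\varepsilon\ell^C).$$
By Cauchy's estimates, the same holds for first and second derivatives at real $\mathbf t$ with $|\mathbf t|\le\ell^2$. So in any term that already carries a factor $\varepsilon$ or $n_a^{-1/2}$, we may replace $\mathbf S$ by the corresponding normal vector, at a cost $\mathcal O$.

Take $\mathbf t_a=(s\theta_a,0)'$ with $|s|\le\ell^2$, and put $B=\sum_a\theta_a^2k_a(\boldsymbol\theta)$. Then (6.15) gives
$$\mathbf E[e^{isX};\Omega]=e^{-s^2/2}\{1+(\Gamma/6-\varepsilon B)(is)^3\}+\mathcal O .$$
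For the normal vector, (6.3) gives $\mathbf E(Q\mid X)=\varepsilon\beta+\varepsilon B(X^2-1)-\Gamma X^2/2$. Therefore
$$is\,\mathbf E[Qe^{isX};\Omega]=e^{-s^2/2}\{(\varepsilon\beta-\Gamma/2)\,is+(\varepsilon B-\Gamma/2)(is)^3\}+\mathcal O .$$
Adding the two,
$$\mathbf E\,e^{isH1_\Omega}=e^{-s^2/2}\{1+(\varepsilon\beta-\Gamma/2)\,is-\Gamma(is)^3/3\}+\mathcal O,\qquad|s|\le\ell^2 .$$

Multiply by $e^{-s^2/2\ell^2}$. By Fourier inversion, the difference between the two distribution functions is bounded by the integral of the absolute difference between the transforms, divided by $|s|$. We split this integral into three ranges.

- For $|s|\le\varepsilon^2$, the integrand is $O(\sqrt\ell)$, since $|H1_\Omega|\le C\sqrt\ell$.
- The range $\varepsilon^2\le|s|\le\ell^2$ contributes $\mathcal O$.
- The range $|s|>\ell^2$ contributes $O(e^{-\ell^2/2})$.

Since $\mathbf P(\Omega^c)=O(\varepsilon^3)$, this proves (a).

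For (b), apply (a) under $\mathbf P_*$. By (6.5), each sample skewness is within $C\varepsilon\sqrt\ell$ of the true skewness on $\Omega$. Together with (6.14) and the bound on $\hat n_a/n_a$, this shows that the bootstrap versions of $\varepsilon\beta$ and $\Gamma$ differ from the true values by $O(\varepsilon^2\sqrt\ell)$. The coverage statement follows as in Section 6.2. ∎

## 7. Conclusion

For arms with small gaps, the distribution of the $t$-statistic after UCB sampling has an Edgeworth expansion in the reciprocal of the exploration level. Its coefficients depend only on the variances, the contrast and the noiseless allocation. Under logarithmic exploration, one-sided Wald intervals have coverage error of order $(\log T)^{-1/2}$, and two-sided intervals for an arm mean undercover at order $(\log T)^{-1}$. Rerunning the algorithm on perturbed rewards gains a factor $(\log T)^{-1/2}$ in both cases, up to powers of $\log\log T$, and estimates the sampling distribution at the optimal rate.

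Three restrictions remain. The number of arms is fixed. For the anytime rule only two correction terms are obtained. For contrasts involving an arm with a fixed gap, second order correctness is proved only for the smoothed pivot.

## References

Auer, P., Cesa-Bianchi, N. and Fischer, P. (2002). Finite-time analysis of the multiarmed bandit problem. *Machine Learning* **47**, 235–256.

Bentkus, V. and Götze, F. (1996). The Berry–Esseen bound for Student's statistic. *Ann. Probab.* **24**, 491–503.

Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. *Ann. Statist.* **6**, 434–451.

Chen, Y. and Lu, J. (2025). A characterization of sample adaptivity in UCB data. arXiv:2503.04855.

Cho, B., Bibaut, A. and Kallus, N. (2025). Simulation-based inference for adaptive experiments. Preprint.

Csörgő, M. and Révész, P. (1981). *Strong Approximations in Probability and Statistics*. Academic Press.

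Fan, L. and Glynn, P. W. (2022). The typical behavior of bandit algorithms. arXiv:2210.05660.

Halder, B., Sengupta, I., Chowdhury, K., Praharaj, S. and Khamaru, K. (2026). Stabilizing bandits using regularization: precise regret and a quantitative central limit theorem. arXiv:2603.10184.

Han, Q., Khamaru, K. and Zhang, C.-H. (2024). UCB algorithms for multi-armed bandits: precise regret and adaptive inference. arXiv:2412.06126.

Kalvit, A. and Zeevi, A. (2021). A closer look at the worst-case behavior of multi-armed bandit algorithms. arXiv:2106.02126.

Khamaru, K. and Zhang, C.-H. (2024). Inference with the upper confidence bound algorithm. arXiv:2408.04595.

Lahiri, S. N. (1993). Bootstrapping the Studentized sample mean of lattice variables. *J. Multivariate Anal.* **45**, 247–256.

Lai, T. L. and Wang, J. Q. (1994). Asymptotic expansions for the distributions of stopped random walks and first passage times. *Ann. Probab.* **22**, 1957–1992.

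Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10**, 154–166.

Lattimore, T. and Szepesvári, C. (2020). *Bandit Algorithms*. Cambridge University Press.

Liu, R. Y. (1988). Bootstrap procedures under some non-i.i.d. models. *Ann. Statist.* **16**, 1696–1708.

Mammen, E. (1993). Bootstrap and wild bootstrap for high dimensional linear models. *Ann. Statist.* **21**, 255–285.

Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. *Ann. Probab.* **15**, 1527–1556.

Praharaj, S., Chang, C.-Y., Khamaru, K. and Zhang, K. W. (2026). Bandit simulation for average reward inference. arXiv:2606.00913.

Rosenberger, W. F. and Hu, F. (1999). Bootstrap methods for adaptive designs. *Statist. Med.* **18**, 1757–1767.

Sakhanenko, A. I. (1984). Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. *Trudy Inst. Mat. (Novosibirsk)* **3**, 4–49.

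Siegmund, D. (1985). *Sequential Analysis: Tests and Confidence Intervals*. Springer.

Wang, L., Chen, Y. and Lu, J. (2026). Sharp characterization of bias in post-bandit inference. arXiv:2608.01069.

Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: linear models. *Ann. Statist.* **17**, 1087–1102.

Woodroofe, M. and Coad, D. S. (1997). Corrected confidence sets for sequentially designed experiments. *Statist. Sinica* **7**, 53–74.

Woodroofe, M. and Keener, R. (1987). Asymptotic expansions in boundary crossing problems. *Ann. Probab.* **15**, 102–114.
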